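\documentclass[11pt]{article}
\usepackage[numbers,square]{natbib}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\newcommand{\tnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Preconditioning of conforming and hybridizable discontinuous
  Galerkin methods for optimal control with limited control or
  observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We construct a preconditioner for elliptic optimal control problems
  in which either the control or the observation is confined to a part
  of the boundary or of the domain. It is robust in the mesh size and
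  the regularization parameter, applies to standard continuous and
  hybridizable discontinuous Galerkin elements on any Lipschitz
  polyhedron, and consists of two scalar second order operators.
  Earlier robust preconditioners for such problems need fourth order
  solves and $H^2$-conforming elements. We first treat the full
  optimality system, using norms whose diffusion length grows with the
  distance to the control or observation set. We then verify the
  lifting condition of Henr\'iquez, Lee, and Rhebergen, which carries
  the bounds over to the statically condensed system. A mesh-robust
  preconditioner for the Ciarlet--Raviart method is obtained as a
  limiting case.
\end{abstract}

\section{Introduction}
\label{s:introduction}

The optimality conditions of an elliptic control problem form a
symmetric indefinite system that depends on a mesh size $h$ and on a
regularization parameter $\alpha$, which is often very small. If the
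control acts on the whole domain and the state is observed on the whole
domain, then preconditioners that are robust in $h$ and $\alpha$ are
well known \cite{schoberl2007,zulehner2011,pearson2012}. They only need
solvers for $-\Delta+\alpha^{-1/2}$. In applications, however, the
control usually acts on the boundary or on a subdomain, or data are
available only there. The same structure appears in every step of an
active set method for inequality constraints.

For these problems robustness has been much harder to achieve.
Preconditioners built from second order solves are studied, for
example, in \cite{rees2010,pearson2012b,heidel2019} for boundary
control and in \cite{herzog2010,schiela2014,porcelli2015} for
inequality constraints. Their bounds are not uniform in both $h$ and
$\alpha$. Uniform bounds were obtained by Mardal, Nielsen, and Nordaas
\cite{mardal2017} for limited observation and by Sogn and Zulehner
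\cite{sogn2019} also for boundary control; see further
\cite{mardal2022}. These works place the state in $H^2$. They therefore
need elliptic regularity, $C^1$ elements or splines, and a solver for a
fourth order operator. To our knowledge it has remained open whether
uniform bounds can be achieved for the standard discretizations, or on
nonconvex domains, with second order solves only.

In this paper we answer this question affirmatively. For the static
condensation step we follow the
route taken by Henr\'iquez, Lee, and Rhebergen for a hybridizable
discontinuous Galerkin (HDG) discretization of Biot's model
\cite{henriquez2025biot}. There the fluid pressure is measured in a
discrete reaction-diffusion norm instead of in $L^2$, uniform
well-posedness yields a preconditioner in the sense of Mardal and
Winther \cite{mardal2011}, and a bound on the local solvers transfers
robustness to the statically condensed system. The criterion behind
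this last step was established in \cite{henriquez2025}, and has since
been applied to time-dependent Stokes and Stokes--Darcy flow
\cite{henriquez2026a,henriquez2026b}. Here we use reaction-diffusion
norms for both the state and the adjoint state, in place of the pair
$L^2\times H^2$.

The new ingredient is that the diffusion length in these norms depends
on position. If $G$ is the control or observation set, we take
\begin{equation*}
  \rho(x)=\dist(x,G)+\ell+h,
  \qquad
  \ell=
  \begin{cases}
    \alpha^{1/4} & \text{if } G\subset\Omega,\\
    \alpha^{1/3} & \text{if } G\subset\partial\Omega .
  \end{cases}
\end{equation*}
The two blocks of the preconditioner then discretize
\begin{equation*}
  y\mapsto y-\nabla\cdot(\rho^2\nabla y)
  \qquad\text{and}\qquad
  p\mapsto\rho^{-4}p-\nabla\cdot(\rho^{-2}\nabla p)+\alpha^{-1}p|_G .
\end{equation*}
For $G=\Omega$ this is, up to scaling, the preconditioner of
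\cite{zulehner2011}. We prove robustness before and after static
condensation, for continuous and HDG elements of any fixed degree, with
mixed boundary conditions and piecewise constant diffusion. The set $G$
only has to satisfy a density condition. The main step is a discrete
inequality of Hardy--Rellich type (cf.\ \cite{owen1999}). Its proof
uses unique continuation in place of elliptic regularity, together with
the maximal function as in Haj{\l}asz's proof of Hardy's inequality
\cite{hajlasz1999}. Weights that vary in space also occur in
\cite{langer2024}, but there they modify the cost functional, whereas
we leave the problem unchanged.

The control problems and their discretizations are described in
\cref{s:problem,s:discrete}. \Cref{s:uniwp} establishes uniform
well-posedness, and \cref{s:precon} treats the condensed system. In
\cref{s:examples} we apply the results to inequality constraints and to
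the clamped plate, and show that the density condition cannot be
dropped. We conclude in \cref{s:conclusions}.

\section{The Optimal Control Problems}
\label{s:problem}

Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded connected
Lipschitz polygon or polyhedron with a fixed conforming triangulation
$\mathcal{S}_0$. The boundary faces of $\mathcal{S}_0$ are split into a
Dirichlet part $\Gamma_D$ and a Neumann part $\Gamma_N$, either of
which may be empty. Let $\kappa>0$ be constant on each simplex of
$\mathcal{S}_0$, let $c_0\ge0$ be a constant, and put
$d_\Omega(y,q):=(\kappa\nabla y,\nabla q)_\Omega+c_0(y,q)_\Omega$ on
the space $H^1_D$ of $H^1$ functions that vanish on $\Gamma_D$. We
consider two kinds of measurable sets $G$:
\begin{equation*}
  \text{(D)}\quad G\subset\Omega,\ \nu:=0,
  \qquad\qquad
  \text{(B)}\quad G\subset\Gamma_N,\ \nu:=1 .
\end{equation*}
In case (B), measures and integrals on $G$ refer to surface measure.
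Given $0<\alpha\le1$, we set $\ell:=\alpha^{1/(4-\nu)}$.

The problems with limited control and with limited observation are,
respectively,
\begin{subequations}
  \label{eq:ocp}
  \begin{align}
    \label{eq:ocp-c}
    &\min\ \tfrac12\norm{Y-Y_d}_\Omega^2+\tfrac\alpha2\norm{u}_G^2
    &&\text{subject to } d_\Omega(Y,q)=(u,q)_G+(f,q)_\Omega
       \quad\forall q\in H^1_D,
    \\
    \label{eq:ocp-o}
    &\min\ \tfrac12\norm{Y-Y_d}_G^2+\tfrac\alpha2\norm{u}_\Omega^2
    &&\text{subject to } d_\Omega(Y,q)=(u,q)_\Omega+(f,q)_\Omega
       \quad\forall q\in H^1_D.
  \end{align}
\end{subequations}
Both lead to an optimality system for $(y,p)\in H^1_D\times H^1_D$ of
the form
\begin{equation}
  \label{eq:kkt}
  (y,z)_\Omega+d_\Omega(p,z)=f_1(z),
  \qquad
  d_\Omega(y,q)-\alpha^{-1}(p,q)_G=f_2(q)
  \qquad\forall z,q\in H^1_D .
\end{equation}
For \cref{eq:ocp-c}, $y=Y$ is the state, $p$ is the adjoint state, and
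$u=\alpha^{-1}p|_G$. For \cref{eq:ocp-o}, $y=-u$ and $p=Y$. It is
therefore enough to precondition discretizations of \cref{eq:kkt}.

\section{The Conforming and HDG Discretizations}
\label{s:discrete}

Let $\mathcal{T}_h$ be a shape-regular conforming simplicial mesh of
$\Omega$, each cell of which lies in one simplex of $\mathcal{S}_0$. We
write $h_K$ and $h_F$ for the diameters of a cell $K$ and a face $F$,
$h:=\max_Kh_K$, and $\partial_n$ for the outward normal derivative on
$\partial K$. Fix a degree $k\ge1$. The HDG space consists of the pairs
$\bs{v}=(v,\bar v)$ such that $v\in\mathbb{P}_k(K)$ on every cell,
$\bar v\in\mathbb{P}_k(F)$ on every face, and $\bar v=0$ on $\Gamma_D$.
The conforming space is the subspace in which $v$ is continuous and
$\bar v$ is its trace. Throughout, $\bs{V}_h$ is either one of these
two spaces, and $\bs{X}_h:=\bs{V}_h\times\bs{V}_h$.

We use the interior penalty form $d_h:=\sum_Kd_K$ of \cite{wells2011},
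where
\begin{equation*}
  \begin{split}
    d_K(\bs{p},\bs{q}):={}&(\kappa\nabla p,\nabla q)_K+c_0(p,q)_K
    +\eta h_K^{-1}\langle\kappa(p-\bar p),q-\bar q\rangle_{\partial K}
    \\
    &-\langle\kappa\partial_np,q-\bar q\rangle_{\partial K}
    -\langle\kappa\partial_nq,p-\bar p\rangle_{\partial K},
  \end{split}
\end{equation*}
and $\eta$ is a fixed, sufficiently large, penalty parameter. On the
conforming space $d_h$ equals $d_\Omega$. Let
$(\bs{p},\bs{q})_G:=(p,q)_G$ in case (D) and
$(\bs{p},\bs{q})_G:=(\bar p,\bar q)_G$ in case (B), with seminorm
$\norm{\bs{p}}_G$, and let
$b_h(\bs{p},\bs{q}):=\alpha^{-1}(\bs{p},\bs{q})_G$. The discrete
problem is to find $\bs{x}=(\bs{y},\bs{p})\in\bs{X}_h$ such that
\begin{equation}
  \label{eq:disc}
  a_h(\bs{x},\bs{x}'):=(y,z)_\Omega+d_h(\bs{p},\bs{z})
  +d_h(\bs{y},\bs{q})-b_h(\bs{p},\bs{q})=f_1(\bs{z})+f_2(\bs{q})
  \quad\forall\bs{x}'=(\bs{z},\bs{q})\in\bs{X}_h .
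\end{equation}
We make the following assumptions, in which $B(x,r)$ is an open ball.
\begin{itemize}
\item[(A1)] $\ell+h\le c_q(\ell+h_K)$ for all $K\in\mathcal{T}_h$.
\item[(A2)] $|G\cap B(x,r)|\ge c_Gr^{d-\nu}$ for all $x\in G$ and
  $\min\{\ell+h,1\}\le r\le1$, where $c_G>0$ and $G\ne\emptyset$.
\item[(A3)] For the HDG space in case (B) only: every cell has at most
  one face $F$ with $|F\cap G|>0$.
\end{itemize}
Assumption (A1) holds for all $\alpha$ on quasi-uniform meshes, and on
arbitrarily graded meshes if $h\le\ell$. Assumption (A2) holds if $G$
is a Lipschitz subdomain of $\Omega$ or a union of faces of
$\mathcal{S}_0$, for example. It puts no restriction on $G$ below the
scale $\ell+h$.

\section{Uniform Well-Posedness}
\label{s:uniwp}

We call a constant uniform if it depends only on $\Omega$,
$\mathcal{S}_0$, $\kappa$, $c_0$, $k$, $\eta$, the shape regularity,
$c_q$, and $c_G$. In particular it does not depend on $h$ or $\alpha$,
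and it depends on $G$ only through $c_G$. We write $a\lesssim b$ if
$a\le Cb$ with a uniform $C$, and $a\simeq b$ if also $b\lesssim a$.

\subsection{Inner Products and Norms}
\label{ss:norms}

On a cell $K$ let
\begin{equation*}
  (\bs{p},\bs{q})_{1,K}:=(\nabla p,\nabla q)_K
  +h_K^{-1}\langle p-\bar p,q-\bar q\rangle_{\partial K},
  \quad
  |\bs{v}|_K^2:=(\bs{v},\bs{v})_{1,K},
  \quad
  [\bs{v}]_K:=\norm{v}_K+h_K|\bs{v}|_K .
\end{equation*}
We define two functions with Lipschitz constant one,
\begin{equation*}
  \rho(x):=\dist(x,G)+\ell+h,
  \qquad
  w(x):=\ell+\max\{\dist(x,G)-h,0\},
\end{equation*}
and denote their maxima over $K$ by $\rho_K$ and $w_K$. The function
$w$ is needed only in the proofs. Since $w\le\rho\le w+2h$, (A1) gives
\begin{equation}
  \label{eq:weights}
  h_K\le\rho_K\lesssim1,
  \qquad
  w_K\le\rho_K\lesssim w_K+h_K,
  \qquad
  w=\ell\ \text{ on every cell that meets }G .
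\end{equation}
The inner products that define the preconditioner are
\begin{subequations}
  \label{eq:inprods}
  \begin{align}
    (\bs{y},\bs{z})_y
    &:=\sum_K\big((y,z)_K+\rho_K^2(\bs{y},\bs{z})_{1,K}\big),
    \\
    (\bs{p},\bs{q})_p
    &:=\sum_K\big(\rho_K^{-4}(p,q)_K+\rho_K^{-2}(\bs{p},\bs{q})_{1,K}\big)
      +b_h(\bs{p},\bs{q}),
  \end{align}
\end{subequations}
and
$(\bs{x},\bs{x}')_{\bs{X}_h}:=(\bs{y},\bs{z})_y+(\bs{p},\bs{q})_p$.
Their norms are $\tnorm{\cdot}_y$, $\tnorm{\cdot}_p$, and
$\tnorm{\cdot}_{\bs{X}_h}$. Replacing $\rho$ by any uniformly
comparable function gives equivalent norms, so the distance to $G$ need
not be computed accurately.

\subsection{Boundedness and Stability}
\label{ss:stab}

We begin by collecting standard estimates. The discrete trace
inequality gives, with a uniform $c_d>0$ (see \cite{wells2011}),
\begin{equation}
  \label{eq:dK}
  d_K(\bs{v},\bs{v})\ge c_d|\bs{v}|_K^2,
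  \qquad
  |d_K(\bs{p},\bs{q})|\lesssim|\bs{p}|_K|\bs{q}|_K+\norm{p}_K\norm{q}_K .
\end{equation}
By scaling,
\begin{equation}
  \label{eq:nodal}
  [\bs{v}]_K\simeq\norm{v}_K+h_K^{1/2}\norm{\bar v}_{\partial K},
\end{equation}
and both sides are equivalent to $h_K^{d/2}$ times the Euclidean norm
of the values of $v$ and $\bar v$ at the Lagrange nodes of $K$ and its
faces. Averaging the nodal values of $v$ gives a continuous piecewise
polynomial $\mathcal{E}\bs{v}\in H^1(\Omega)$ with
\cite{karakashian2003}
\begin{equation}
  \label{eq:oswald}
  h_K^{-2}\norm{v-\mathcal{E}\bs{v}}_K^2
  +h_K^{-1}\norm{\bar v-\mathcal{E}\bs{v}}_{\partial K}^2
  +\norm{\nabla\mathcal{E}\bs{v}}_K^2
  \lesssim\sum_{K'\cap K\ne\emptyset}|\bs{v}|_{K'}^2 .
\end{equation}
For $\phi\in H^1(\Omega)$ we have
$\ell\norm{\phi}_{\partial\Omega}^2\lesssim\norm{\phi}_\Omega^2
+\ell^2\norm{\nabla\phi}_\Omega^2$ and, because $|G|\ge c_G$, also
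$\norm{\phi}_\Omega\lesssim\norm{\nabla\phi}_\Omega+\norm{\phi}_G$.
Taking $\phi=\mathcal{E}\bs{v}$ and using $\rho\ge\ell+h$ we obtain
\begin{equation}
  \label{eq:tracepoinc}
  \ell\norm{\bar v}_{\partial\Omega}^2\lesssim\tnorm{\bs{v}}_y^2,
  \qquad
  \norm{v}_\Omega^2\lesssim\sum_K|\bs{v}|_K^2+\norm{\bs{v}}_G^2 .
\end{equation}

\begin{lemma}[Boundedness]
  \label{lem:bounded}
  There is a uniform $c_b$ such that
  $|a_h(\bs{x},\bs{x}')|\le c_b\tnorm{\bs{x}}_{\bs{X}_h}
  \tnorm{\bs{x}'}_{\bs{X}_h}$ for all $\bs{x},\bs{x}'\in\bs{X}_h$.
\end{lemma}
\begin{proof}
  By \cref{eq:dK} and $\rho_K\lesssim1$,
  \begin{equation*}
    |d_K(\bs{y},\bs{q})|\lesssim
    (\rho_K|\bs{y}|_K)(\rho_K^{-1}|\bs{q}|_K)
    +\norm{y}_K(\rho_K^{-2}\norm{q}_K).
  \end{equation*}
  Hence $|d_h(\bs{y},\bs{q})|\lesssim\tnorm{\bs{y}}_y\tnorm{\bs{q}}_p$.
  The other terms in $a_h$ are parts of the inner products.
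\end{proof}

Our test functions are products of discrete functions with weights. For
a continuous function $\omega$ on $\overline\Omega$, let
$\mathcal{I}(\omega\bs{v})$ be obtained by multiplying every nodal
value of $v$ and of $\bar v$ by the value of $\omega$ at that node.
This operation maps each of the two spaces $\bs{V}_h$ into itself.

\begin{lemma}
  \label{lem:mult}
  Let $\omega\ge0$ have maximum $\omega_K$ and oscillation at most
  $h_K\dot\omega_K$ on $K$, and let $\bs{z}:=\mathcal{I}(\omega\bs{v})$.
  Then
  \begin{gather*}
    \norm{z}_K\lesssim\omega_K\norm{v}_K,
    \qquad
    |\bs{z}|_K\lesssim\omega_K|\bs{v}|_K+\dot\omega_K[\bs{v}]_K,
    \\
    d_K(\bs{v},\bs{z})\ge c_d\omega_K|\bs{v}|_K^2
    -C\dot\omega_K\big(|\bs{v}|_K[\bs{v}]_K+h_K\norm{v}_K^2\big),
  \end{gather*}
  with a uniform constant $C$.
\end{lemma}
\begin{proof}
  The first bound follows by comparing nodal values. On $K$ write
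  $\bs{z}=\omega_K\bs{v}+\bs{e}$. Each nodal value of $\bs{e}$ is at
  most $h_K\dot\omega_K$ times that of $\bs{v}$ in modulus. Thus
  $\norm{e}_K\lesssim h_K\dot\omega_K\norm{v}_K$ and
  $|\bs{e}|_K\le h_K^{-1}[\bs{e}]_K\lesssim\dot\omega_K[\bs{v}]_K$. The
  remaining bounds now follow from \cref{eq:dK}.
\end{proof}

The next two lemmas are the two conditions in Zulehner's
characterization of robust norms \cite{zulehner2011}.

\begin{lemma}
  \label{lem:state}
  For all $\bs{y}\in\bs{V}_h$,
  \begin{equation*}
    \tnorm{\bs{y}}_y\lesssim R_y:=\norm{y}_\Omega
    +\sup_{\bs{0}\ne\bs{q}\in\bs{V}_h}
    \frac{d_h(\bs{y},\bs{q})}{\tnorm{\bs{q}}_p}.
  \end{equation*}
\end{lemma}
\begin{proof}
  \textbf{Step 1.} We show that
  \begin{equation}
    \label{eq:inverse}
    \sum_K[\bs{y}]_K^2\lesssim R_y^2 .
  \end{equation}
  In the conforming space this is an inverse inequality. In the HDG
  space it suffices, by \cref{eq:nodal}, to bound $\bar y$. Let
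  $\mathcal{F}_2$ be the set of faces with $|F\cap G|>0$ in case (B),
  and the empty set in case (D). Let $\mathcal{F}_1$ consist of all
  other faces, and put
  $Z_i^2:=\sum_{F\in\mathcal{F}_i}h_F\norm{\bar y}_F^2$.

  First take $\bs{q}=(0,\bar q)$, with $\bar q=h_F^2\bar y$ on
  $F\in\mathcal{F}_1$ and $\bar q=0$ elsewhere. Then
  $b_h(\bs{q},\bs{q})=0$, and $\rho_K\ge h_K$ gives
  $\tnorm{\bs{q}}_p\lesssim Z_1$. By trace and inverse inequalities,
  \begin{equation*}
    d_h(\bs{y},\bs{q})
    =\sum_K\langle\kappa\partial_ny+\eta\kappa h_K^{-1}(\bar y-y),
    \bar q\rangle_{\partial K}
    \ge cZ_1^2-CZ_1\norm{y}_\Omega ,
  \end{equation*}
  with uniform $c,C>0$. Hence $Z_1\lesssim R_y$.

  Next take $\bs{q}=(q,0)$. On a cell $K$ with a face
  $F\in\mathcal{F}_2$, let $q$ be the polynomial that equals
  $-h_K^2\bar y$ on $F$ and is constant in the direction normal to $F$.
  On all other cells let $q=0$. Then
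  $\norm{q}_K\lesssim h_K^{5/2}\norm{\bar y}_F$ and
  $b_h(\bs{q},\bs{q})=0$, so $\tnorm{\bs{q}}_p\lesssim Z_2$. Since
  $\partial_nq=0$ on $F$, the terms of $d_K(\bs{y},\bs{q})$ that
  contain $\bar y|_F$ add up to $\eta\kappa h_K\norm{\bar y}_F^2$. The
  other terms are bounded by
  $Ch_K^{-2}\norm{q}_K(\norm{y}_K+h_K^{1/2}\norm{\bar y}_{\partial
    K\setminus F})$, and by (A3) the other faces of $K$ belong to
  $\mathcal{F}_1$. Thus
  $d_h(\bs{y},\bs{q})\ge cZ_2^2-CZ_2(\norm{y}_\Omega+Z_1)$. This gives
  $Z_2\lesssim R_y$ and proves \cref{eq:inverse}.

  \textbf{Step 2.} Apply \cref{lem:mult} with $\omega=w^2$ and
  $\dot\omega_K=2\rho_K$, and let $\bs{q}:=\mathcal{I}(w^2\bs{y})$.
  Then
  \begin{equation*}
    \rho_K^{-2}\norm{q}_K+\rho_K^{-1}|\bs{q}|_K
    \lesssim\norm{y}_K+\rho_K|\bs{y}|_K .
  \end{equation*}
  By \cref{eq:weights}, $\bs{q}=\ell^2\bs{y}$ on the cells that meet
  $G$. Since $\alpha=\ell^{4-\nu}$, we get
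  $b_h(\bs{q},\bs{q})=\ell^\nu\norm{\bs{y}}_G^2\lesssim\tnorm{\bs{y}}_y^2$,
  where we used \cref{eq:tracepoinc} if $\nu=1$. So
  $\tnorm{\bs{q}}_p\lesssim\tnorm{\bs{y}}_y$, and
  \cref{lem:mult} together with \cref{eq:inverse} yields
  \begin{equation*}
    \sum_Kw_K^2|\bs{y}|_K^2
    \lesssim|d_h(\bs{y},\bs{q})|+\sum_K\rho_K|\bs{y}|_K[\bs{y}]_K
    +\norm{y}_\Omega^2
    \lesssim R_y\tnorm{\bs{y}}_y .
  \end{equation*}
  With $\rho_K\lesssim w_K+h_K$ and \cref{eq:inverse} we arrive at
  $\tnorm{\bs{y}}_y^2\lesssim R_y\tnorm{\bs{y}}_y+R_y^2$, which implies
  the claim.
\end{proof}

The following inequality is the core of the analysis. Its proof, which
uses neither (A1) nor (A3), is given in \cref{ap:rellich}.

\begin{lemma}[Discrete Rellich inequality]
  \label{lem:rellich}
  For all $\bs{p}\in\bs{V}_h$,
  \begin{equation*}
    \tnorm{\bs{p}}_p\lesssim R_p:=b_h(\bs{p},\bs{p})^{1/2}
    +\sup_{\bs{0}\ne\bs{z}\in\bs{V}_h}
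    \frac{d_h(\bs{p},\bs{z})}{\tnorm{\bs{z}}_y}.
  \end{equation*}
\end{lemma}

\begin{lemma}[Stability]
  \label{lem:stability}
  There is a uniform $c_s>0$ such that, for all $\bs{x}\in\bs{X}_h$,
  \begin{equation*}
    c_s\tnorm{\bs{x}}_{\bs{X}_h}\le
    \sup_{\bs{0}\ne\bs{x}'\in\bs{X}_h}
    \frac{a_h(\bs{x},\bs{x}')}{\tnorm{\bs{x}'}_{\bs{X}_h}} .
  \end{equation*}
\end{lemma}
\begin{proof}
  Denote the supremum by $R$. The test function $(\bs{y},-\bs{p})$
  gives
  \begin{equation}
    \label{eq:energy}
    \norm{y}_\Omega^2+b_h(\bs{p},\bs{p})\le R\tnorm{\bs{x}}_{\bs{X}_h}.
  \end{equation}
  Test functions of the form $(\bs{z},\bs{0})$ and $(\bs{0},\bs{q})$
  show that $R_p$ and $R_y$ are both at most
  $R+\norm{y}_\Omega+b_h(\bs{p},\bs{p})^{1/2}$. By
  \cref{lem:state,lem:rellich} and \cref{eq:energy},
  $\tnorm{\bs{x}}_{\bs{X}_h}\lesssim R+(R\tnorm{\bs{x}}_{\bs{X}_h})^{1/2}$.
  Young's inequality completes the proof.
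\end{proof}

\section{Preconditioning}
\label{s:precon}

Let $A$ and $P=\operatorname{diag}(P^y,P^p)$ be the matrices of $a_h$
and of $(\cdot,\cdot)_{\bs{X}_h}$ in the nodal basis. By
\cref{lem:bounded,lem:stability}, the eigenvalues of $P^{-1}A$ lie in
$[-c_b,-c_s]\cup[c_s,c_b]$; see \cite{mardal2011}. We now show that a
bound of the same kind survives the elimination of the cell unknowns.

\subsection{The Statically Condensed Problem}
\label{ss:condensed}

Let $\bs{V}_h^0:=\{\bs{v}\in\bs{V}_h:\bar v=0\}$ and
$\bs{X}_h^0:=\bs{V}_h^0\times\bs{V}_h^0$. For the HDG space these are
all cell unknowns, and for the conforming space they are the cell
bubbles. Ordering these unknowns first and the face unknowns
$\bar x=(\bar y,\bar p)$ second, we write
\begin{equation*}
  A=\begin{bmatrix}A_{11}&A_{21}^T\\A_{21}&A_{22}\end{bmatrix},
  \qquad
  S_A:=A_{22}-A_{21}A_{11}^{-1}A_{21}^T,
\end{equation*}
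and define $S_P=\operatorname{diag}(S_{P^y},S_{P^p})$ from $P$ in the
same way. The norm $\norm{\bar x}_{S_P}:=(\bar x^TS_P\bar x)^{1/2}$ is
the minimum of $\tnorm{\bs{x}}_{\bs{X}_h}$ over all $\bs{x}$ with face
part $\bar x$.

We use the following result of \cite[Theorem 1]{henriquez2025}, with
the constants given by its proof. Suppose that the conclusions of
\cref{lem:bounded,lem:stability} hold, that $A_{11}$ is invertible, and
that
\begin{equation}
  \label{eq:lifting}
  \tnorm{(-A_{11}^{-1}A_{21}^T\bar x,\bar x)}_{\bs{X}_h}
  \le c_p\norm{\bar x}_{S_P}
  \qquad\text{for all }\bar x .
\end{equation}
Then $S_P^{-1}S_A$ has norm at most $c_bc_p^2$, and its inverse has
norm at most $c_s^{-1}$, with respect to $\norm{\cdot}_{S_P}$.

\subsection{Local Solvers}
\label{ss:local}

The matrix $A_{11}$ consists of one small optimality system for each
cell. These systems are stable in the norms of the global problem.

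\begin{lemma}
  \label{lem:local}
  There is a uniform $c_l>0$ such that, for all $\bs{x}\in\bs{X}_h^0$,
  \begin{equation*}
    c_l\tnorm{\bs{x}}_{\bs{X}_h}\le
    \sup_{\bs{0}\ne\bs{x}'\in\bs{X}_h^0}
    \frac{a_h(\bs{x},\bs{x}')}{\tnorm{\bs{x}'}_{\bs{X}_h}} .
  \end{equation*}
\end{lemma}
\begin{proof}
  On $\bs{X}_h^0$ the form and the norm decouple over the cells. We may
  therefore assume that $\bs{x}=(\bs{y},\bs{p})$ is supported on one
  cell $K$. Let $R$ be the supremum, so that \cref{eq:energy} holds. By
  the Friedrichs and inverse inequalities,
  $\norm{v}_K\simeq h_K|\bs{v}|_K$ for $\bs{v}\in\bs{V}_h^0$.

  The test function $(\rho_K^{-2}\bs{p},\bs{0})$ has norm at most
  $\tnorm{\bs{p}}_p$. It gives
  $c_d\rho_K^{-2}|\bs{p}|_K^2\le(R+\norm{y}_K)\tnorm{\bs{p}}_p$. Since
  $\rho_K^{-2}\norm{p}_K\lesssim\rho_K^{-1}|\bs{p}|_K$, it follows that
  \begin{equation*}
    \tnorm{\bs{p}}_p\lesssim R+\norm{y}_K+b_h(\bs{p},\bs{p})^{1/2}.
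  \end{equation*}
  Now let $\bs{q}:=w_K^2\bs{y}$. Then $b_h(\bs{q},\bs{q})=0$ unless we
  are in case (D) and $K$ meets $G$. In that case $w_K=\ell$ and
  $b_h(\bs{q},\bs{q})\le\norm{y}_K^2$. Thus
  $\tnorm{\bs{q}}_p\lesssim\tnorm{\bs{y}}_y$, and testing with
  $(\bs{0},\bs{q})$ gives
  $w_K^2|\bs{y}|_K^2\lesssim(R+b_h(\bs{p},\bs{p})^{1/2})\tnorm{\bs{y}}_y$.
  Because $\rho_K\lesssim w_K+h_K$ and
  $h_K|\bs{y}|_K\lesssim\norm{y}_K$, we obtain the same bound for
  $\tnorm{\bs{y}}_y$ as for $\tnorm{\bs{p}}_p$. We conclude with
  \cref{eq:energy}, as in \cref{lem:stability}.
\end{proof}

\subsection{Robustness of $P$ and $S_P$}
\label{ss:main}

\begin{theorem}
  \label{thm:main}
  Assume (A1)--(A3). For both discretizations and both problems in
  \cref{eq:ocp}, the lifting condition \cref{eq:lifting} holds with the
  uniform constant $c_p=1+c_b/c_l$. The eigenvalues of $P^{-1}A$ and of
  $S_P^{-1}S_A$ lie in
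  \begin{equation*}
    [-c_bc_p^2,-c_s]\cup[c_s,c_bc_p^2].
  \end{equation*}
  Consequently, the number of preconditioned MINRES iterations needed
  to reach a given relative tolerance is bounded independently of $h$
  and $\alpha\in(0,1]$, before and after static condensation.
\end{theorem}
\begin{proof}
  By \cref{lem:local}, $A_{11}$ is invertible. Given $\bar x$, let
  $\bs{x}_A:=(-A_{11}^{-1}A_{21}^T\bar x,\bar x)$, and let $\bs{x}_P$
  be the extension of $\bar x$ of least norm. Then
  $\bs{x}_A-\bs{x}_P\in\bs{X}_h^0$, and $a_h(\bs{x}_A,\cdot)$ vanishes
  on $\bs{X}_h^0$. \Cref{lem:bounded,lem:local} give
  \begin{equation*}
    c_l\tnorm{\bs{x}_A-\bs{x}_P}_{\bs{X}_h}
    \le c_b\tnorm{\bs{x}_P}_{\bs{X}_h}=c_b\norm{\bar x}_{S_P},
  \end{equation*}
  and \cref{eq:lifting} follows from the triangle inequality. The
  matrix $S_P^{-1}S_A$ is self-adjoint in the $S_P$ inner product, so
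  the norm bounds of \cref{ss:condensed} are eigenvalue bounds.
\end{proof}

Each block of $P$ or $S_P$ can be replaced by a spectrally equivalent
one. Suppose that $G$ is a union of cells or of faces of
$\mathcal{T}_h$. In \cref{eq:inprods}, replace each $L^2$ inner product
by its diagonal, and replace $|\bs{v}|_K^2$ by
$h_K^{d-2}\sum_{i,j}(v_i-v_j)^2$, where the sum runs over the nodal
values of $v$ and $\bar v$ on $K$. This gives uniformly equivalent
matrices that are sparse, symmetric, and diagonally dominant, with
nonpositive off-diagonal entries. These properties are preserved by
static condensation. The randomized algorithm of \cite{spielman2014}
then provides a preconditioner with the same kind of uniform bounds and
with $O(N\log^cN)$ arithmetic cost for $N$ unknowns, where $c$ is an
absolute constant. Multigrid would be the natural choice in practice.

\section{Examples}
\label{s:examples}

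\subsection{Example 1: Inequality Constraints}
\label{ss:ex1}

If bounds on $u$ are added to \cref{eq:ocp-c}, then every step of the
primal-dual active set method \cite{hintermuller2002} has the form
\cref{eq:disc}, with $G$ the current inactive set. \Cref{thm:main}
applies whenever this set satisfies (A2), for distributed as well as
for boundary control. The set need not be aligned with the mesh.

If instead a bound on the state is enforced by a Moreau--Yosida penalty
with parameter $\gamma\ge1$, and control and observation are
distributed over $\Omega$, then a Newton step has the form
\cref{eq:disc} with
\begin{equation}
  \label{eq:my}
  b_h(\bs{p},\bs{q})=\alpha^{-1}(p,q)_\Omega
  +\gamma\alpha^{-1}(p,q)_{G_2},
\end{equation}
where $G_2$ is the active set.

\begin{corollary}
  Let $\ell_1:=\alpha^{1/4}$ and $\ell_2:=(\alpha/\gamma)^{1/4}$, and
  let (A1) and (A2) hold for $\ell_2$ and $G_2$. Then the conclusions
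  of \cref{thm:main} hold for \cref{eq:my}, uniformly in $h$, $\alpha$,
  and $\gamma$, with
  $\rho:=\min\{\ell_1,\dist(\cdot,G_2)+\ell_2\}+h$.
\end{corollary}
\begin{proof}
  Let $\rho_m$ and $w_m$ be the weights belonging to $(G_m,\ell_m)$,
  where $G_1:=\Omega$. Then $\rho=\min\{\rho_1,\rho_2\}$, and we put
  $w:=\min\{w_1,w_2\}$. The first two relations in \cref{eq:weights}
  hold, and $w\le\ell_m$ on the cells that meet $G_m$. In case (D) this
  is all that is needed in \cref{lem:bounded,lem:state,lem:local}.
  Decreasing the weight decreases $\tnorm{\cdot}_y$ and so increases
  $R_p$. Hence \cref{lem:rellich} for $\rho$ follows by adding the
  inequalities for $\rho_1$ and $\rho_2$.
\end{proof}

\subsection{Example 2: The Clamped Plate}
\label{ss:ex2}

Let $V_h$ be the continuous Lagrange space of degree $k$ without
boundary conditions. The Ciarlet--Raviart method \cite{ciarlet1974} for
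$\Delta^2p=f$, $p\in H^2_0(\Omega)$, seeks $y\in V_h$ and
$p\in V_h\cap H^1_0(\Omega)$ such that
\begin{equation}
  \label{eq:cr}
  (y,z)_\Omega+(\nabla p,\nabla z)_\Omega+(\nabla y,\nabla q)_\Omega
  =-(f,q)_\Omega
  \qquad\forall z\in V_h,\ q\in V_h\cap H^1_0(\Omega).
\end{equation}
Preconditioning by two Dirichlet Laplacians is not mesh-robust
\cite{braess1986}. The robust methods of
\cite{peisker1988,zulehner2015} are formulated for polygons and involve
an operator of fractional order on the boundary. No such operator is
needed here.

\begin{corollary}
  Let $\mathcal{T}_h$ be a quasi-uniform mesh of a Lipschitz polygon or
  polyhedron, and let $\rho:=\dist(\cdot,\partial\Omega)+h$. The form
  in \cref{eq:cr} is bounded and inf-sup stable, uniformly in $h$, in
  the norm
  \begin{equation*}
    \big(\norm{y}_\Omega^2+\norm{\rho\nabla y}_\Omega^2
    +\norm{\rho^{-2}p}_\Omega^2+\norm{\rho^{-1}\nabla p}_\Omega^2\big)^{1/2}.
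  \end{equation*}
\end{corollary}
\begin{proof}
  Take $\kappa=1$, $c_0=0$, and $G=\Gamma_N=\partial\Omega$. Fix the
  mesh and $\bs{x}=(y,p)$ with $p=0$ on $\partial\Omega$. For each
  $\alpha$, \cref{lem:stability} provides $(z_\alpha,q_\alpha)$ of norm
  one with $a_h(\bs{x},(z_\alpha,q_\alpha))\ge c_s\tnorm{\bs{x}}_{\bs{X}_h}$.
  The left side does not contain $b_h$, and
  $\norm{q_\alpha}_{\partial\Omega}^2\le\alpha$. As $\alpha\to0$, a
  subsequence converges to an admissible test function for
  \cref{eq:cr}, and the weights converge. This proves stability.
  Boundedness follows as in \cref{lem:bounded}.
\end{proof}

\subsection{Example 3: A Thin Control Set}
\label{ss:ex3}

\Cref{thm:main} is false for general sets $G$. Let $\Omega=(-1,1)^d$,
$\kappa=1$, $c_0=0$, and $\Gamma_D=\emptyset$. Let $G$ be the slab
$|x_1|<\alpha^{1/3}$, which is much thinner than $\ell=\alpha^{1/4}$,
and take $\bs{x}=(0,x_1)$ in the conforming space. Then
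$b_h(x_1,x_1)\le C$. Moreover, $d_h(x_1,z)$ is an integral of $\pm z$
over the faces $x_1=\pm1$, near which $\rho\simeq1$, and so it is at
most $C\tnorm{z}_y$. Thus $a_h(\bs{x},\cdot)$ stays bounded, while
$\tnorm{\bs{x}}_{\bs{X}_h}^2\ge c/(\ell+h)$. Here $c,C>0$ do not depend
on $h$ or $\alpha$.

\section{Conclusions}
\label{s:conclusions}

Two reaction-diffusion operators, with a diffusion length that grows
away from the control or observation set, are enough to precondition
elliptic control problems with limited control or limited observation
uniformly in $h$ and $\alpha$. No elliptic regularity and no $C^1$
elements are required, and the bounds carry over to the statically
condensed systems by the criterion of
\cite{henriquez2025,henriquez2025biot}. The stability constant comes
from a compactness argument and is not explicit, and we have not
carried out numerical experiments. Sets that violate (A2), Dirichlet
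boundary control, and problems in which control and observation are
both limited are not covered.

\appendix
\section{Proof of \cref{lem:rellich}}
\label{ap:rellich}

We first prove a local estimate at the continuous level. Let
$\mathcal{S}_j$, $j\ge0$, be the conforming triangulation obtained from
$\mathcal{S}_0$ by $j$ uniform Freudenthal refinements \cite{bey2000}.
It is unrelated to $\mathcal{T}_h$. Every simplex of $\mathcal{S}_j$ is
a translate of $2^{-j}\hat S$, with $\hat S$ taken from a finite list
that does not depend on $j$.

A \emph{patch} of size $r=2^{-j}$ is the interior $D$ of a union of at
most $n_0$ simplices of $\mathcal{S}_j$ that are connected through
common faces. Since $\Omega$ is Lipschitz, any two of its points are
joined by a path in $\Omega$ whose length is at most a fixed multiple
of their distance. We can therefore fix $n_0$ so that, for all $j$ and
all $x\in\Omega$, the simplices of $\mathcal{S}_j$ that meet $B(x,2r)$
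belong to one patch.

In case (B) we also mark one face $F\subset\Gamma_N$ of a simplex of
the patch, and denote its relative interior by $F^\circ$. In case (D)
we put $F^\circ=\emptyset$. Up to translation and scaling, there are
only finitely many patches together with their marked faces and their
values of $\kappa$. Let $\mathcal{W}(D)$ be the set of restrictions to
$D$ of functions $v\in C^\infty(\mathbb{R}^d)$ that vanish near
$\partial D\setminus F^\circ$ and satisfy
$r^m\norm{\nabla^mv}_{L^\infty(D)}\le1$ for $m=0,1,2$. Extended by
zero, these functions are smooth on $\overline\Omega$ and vanish on
$\Gamma_D$. Define
\begin{equation*}
  N_D(\phi):=\sup_{v\in\mathcal{W}(D)}(\kappa\nabla\phi,\nabla v)_D .
\end{equation*}

\begin{lemma}
  \label{lem:ehrling}
  For all $\varepsilon,c>0$ there is a constant $C_\varepsilon\ge1$,
  depending only on $\varepsilon$, $c$, $\Omega$, $\mathcal{S}_0$, and
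  $\kappa$, with the following property. Let $D$ be a patch of size
  $r$. Let $E$ be a measurable subset of $D$ in case (D), or of $F$ in
  case (B), with $|E|\ge cr^{d-\nu}$. Then, for all $\phi\in H^1(D)$,
  \begin{equation*}
    \norm{\phi}_D\le\varepsilon r\norm{\nabla\phi}_D
    +C_\varepsilon\big(r^{2-d/2}N_D(\phi)+r^{\nu/2}\norm{\phi}_E\big).
  \end{equation*}
\end{lemma}
\begin{proof}
  The inequality is invariant under scaling, so it suffices to consider
  one rescaled patch with $r=1$. If it fails, there are $\phi_m$ and
  $E_m$ with $\norm{\phi_m}_D=1$,
  $\norm{\nabla\phi_m}_D\le\varepsilon^{-1}$, $|E_m|\ge c$,
  $N_D(\phi_m)\to0$, and $\norm{\phi_m}_{E_m}\to0$. A subsequence
  converges to some $\phi$ weakly in $H^1(D)$, and strongly in $L^2(D)$
  and, in case (B), in $L^2(F)$. Then $\norm{\phi}_D=1$ and
  $N_D(\phi)=0$, so $\phi$ is harmonic inside each simplex.

  We also have $\norm{\phi}_{E_m}\to0$. Since $|E_m|\ge c$, the set
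  $\{|\phi|<t\}$ has measure at least $c$ for every $t>0$. Thus $\phi$
  vanishes on a subset of $D$, respectively of $F$, of positive
  measure. In case (D), analyticity shows that $\phi$ vanishes on one
  simplex. In case (B), $\phi$ satisfies a homogeneous Neumann
  condition on $F^\circ$, so its even reflection is harmonic near
  $F^\circ$. Its trace is then analytic on $F^\circ$, and hence zero.
  The extension of $\phi$ by zero across $F^\circ$ is therefore
  harmonic as well, and $\phi$ vanishes on the simplex that contains
  $F$.

  Finally, suppose that $\phi=0$ on a simplex $S$, and let $S'$ share a
  face with $S$. In a small ball centered inside this face we have
  $\kappa\nabla\phi=\kappa|_{S'}\nabla\phi$. So $\phi$ is harmonic in
  the ball and vanishes on half of it, which implies $\phi=0$ on $S'$.
  As the patch is connected through faces, $\phi=0$ on $D$. This
  contradicts $\norm{\phi}_D=1$.
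\end{proof}

\begin{proof}[Proof of \cref{lem:rellich}]
  Let $M\ge1$ be a parameter that will be fixed at the end. The
  constants hidden in $\lesssim$ do not depend on $M$ or on
  $\varepsilon$. Define
  \begin{equation*}
    \sigma(x):=\dist(x,G)+\ell+Mh,
    \qquad
    U:=\norm{\sigma^{-2}p}_\Omega,
    \qquad
    W^2:=\sum_K\sigma_K^{-2}|\bs{p}|_K^2,
  \end{equation*}
  where $\sigma_K:=\max_K\sigma$. Note that $\sigma\ge\sigma_K/2$ on
  $K$ and that $\rho\le\sigma\le M\rho$. It thus suffices to prove
  $U+W\le CR_p$ for some uniform $M$ and $C$. The proof has four steps.

  \textbf{Step 1.} We bound $W$ in terms of $U$. By
  \cref{eq:dK,eq:tracepoinc}, and since $\rho\lesssim1$ and
  $\alpha\le1$,
  \begin{equation*}
    \tnorm{\bs{p}}_y^2\lesssim d_h(\bs{p},\bs{p})+b_h(\bs{p},\bs{p})
    \le R_p\tnorm{\bs{p}}_y+R_p^2 .
  \end{equation*}
  In particular,
  \begin{equation}
    \label{eq:global}
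    \norm{p}_\Omega\lesssim R_p .
  \end{equation}
  Apply \cref{lem:mult} with $\omega=\sigma^{-2}$, for which
  $\omega_K\simeq\sigma_K^{-2}$ and we may take
  $\dot\omega_K=16\sigma_K^{-3}$. Since $h_K\le\sigma_K/M$ and
  $\rho_K\le\sigma_K$, the function
  $\bs{z}:=\mathcal{I}(\sigma^{-2}\bs{p})$ satisfies
  $\tnorm{\bs{z}}_y\lesssim U+W$, and
  \begin{equation*}
    W^2\lesssim R_p(U+W)+UW+M^{-1}W^2+U\norm{p}_\Omega .
  \end{equation*}
  Hence there is a uniform $M_0$ such that
  \begin{equation}
    \label{eq:cacc}
    W\lesssim U+R_p\qquad\text{if }M\ge M_0 .
  \end{equation}

  \textbf{Step 2.} We cover the region $\{\sigma<1\}$ by patches. For
  $j\ge0$ and $r=r_j:=2^{-j}$, let
  $\Omega_j:=\{x\in\Omega:r/2\le\sigma(x)<r\}$. If $\Omega_j$ is not
  empty, then
  \begin{equation}
    \label{eq:rlarge}
    \ell+Mh<r\le1 .
  \end{equation}
  Choose a maximal $r/4$-separated set of points $x_{ji}\in\Omega_j$,
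  and patches $D_{ji}$ of size $r$ that contain all simplices of
  $\mathcal{S}_j$ meeting $B(x_{ji},2r)$. These patches cover
  $\Omega_j$.

  There is a point $g\in G$ with $|g-x_{ji}|<r$. By (A2) and
  \cref{eq:rlarge}, $|G\cap B(g,r)|\ge c_Gr^{d-\nu}$. In case (D) let
  $E_{ji}:=G\cap B(g,r)$. In case (B), only a bounded number of faces
  of $\mathcal{S}_j$ meet $B(g,r)$. We mark the face $F$ that carries
  the largest part of $G\cap B(g,r)$, and let $E_{ji}$ be that part. In
  both cases $|E_{ji}|\ge cr^{d-\nu}$ with a uniform $c>0$.

  Since $h\le r$, there is a uniform $L$ such that
  $B_{ji}:=B(x_{ji},Lr)$ contains all cells of $\mathcal{T}_h$ that
  meet $\overline{D}_{ji}$, together with their neighbors. We have
  $\rho\le\sigma\le(L+1)r$ on $B_{ji}\cap\Omega$. For fixed $j$, the
  balls $B_{ji}$ have uniformly bounded overlap.

  \textbf{Step 3.} We estimate $p$ on one patch. We drop the indices
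  $j,i$ and write $|\bs{p}|_B^2:=\sum_{K\subset B}|\bs{p}|_K^2$. Let
  $\bs{s}\in\bs{V}_h$ solve $(\bs{s},\bs{z})_y=d_h(\bs{p},\bs{z})$ for
  all $\bs{z}\in\bs{V}_h$. Define a piecewise constant function
  $\zeta$, extended by zero outside $\Omega$, by
  \begin{equation*}
    \zeta|_K:=|K|^{-1/2}\big(\norm{s}_K^2+\rho_K^2|\bs{s}|_K^2
    +\norm{p}_K^2\big)^{1/2}.
  \end{equation*}
  Then $\norm{\zeta}_\Omega\lesssim R_p$ by \cref{eq:global}.

  Let $\phi:=\mathcal{E}\bs{p}$ and $v\in\mathcal{W}(D)$. The
  continuous Lagrange interpolant $v_h$ of $v$, paired with its trace,
  is an element $\bs{v}_h$ of $\bs{V}_h$. It satisfies
  $|v_h|+r|\nabla v_h|\lesssim1$ and
  $|\nabla(v-v_h)|\lesssim hr^{-2}$. Since $\rho\lesssim r$ on $B$,
  \begin{equation}
    \label{eq:source}
    |d_h(\bs{p},\bs{v}_h)|+c_0|(p,v_h)_\Omega|
    \lesssim\int_B\zeta .
  \end{equation}
  Integrating $(\kappa\nabla(\phi-p),\nabla v)_K$ by parts, we find
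  \begin{equation*}
    \begin{split}
      (\kappa\nabla\phi,\nabla v)_D
      ={}&d_h(\bs{p},\bs{v}_h)-c_0(p,v_h)_\Omega
      +\sum_K\langle\kappa\partial_nv,\phi-\bar p\rangle_{\partial K}
      \\
      &+\sum_K\Big((\kappa\nabla p,\nabla(v-v_h))_K
      -\langle\kappa\partial_n(v-v_h),p-\bar p\rangle_{\partial K}
      -(\kappa\Delta v,\phi-p)_K\Big).
    \end{split}
  \end{equation*}
  By \cref{eq:oswald} and the Cauchy--Schwarz inequality, the second
  line is bounded by $Chr^{-2}r^{d/2}|\bs{p}|_B$. In the sum on the
  first line, $\phi-\bar p$ is single-valued, so the contributions
  cancel except on the faces of $\mathcal{S}_0$. The part of these
  faces inside $B$ has measure $\lesssim r^{d-1}$. By
  \cref{eq:oswald}, this sum is therefore bounded by
  $Cr^{-1}r^{(d-1)/2}h^{1/2}|\bs{p}|_B$. With \cref{eq:source} and
  $h\le r/M$ we obtain
  \begin{equation*}
    r^{2-d/2}N_D(\phi)\lesssim r^{2-d/2}\int_B\zeta+M^{-1/2}r|\bs{p}|_B .
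  \end{equation*}
  Again by \cref{eq:oswald}, we have
  $\norm{\nabla\phi}_D\lesssim|\bs{p}|_B$,
  $\norm{p-\phi}_D\lesssim M^{-1}r|\bs{p}|_B$, and
  \begin{equation*}
    r^{\nu/2}\norm{\phi}_E
    \lesssim r^{\nu/2}\norm{\bs{p}}_{G\cap B}+M^{-1/2}r|\bs{p}|_B .
  \end{equation*}
  \Cref{lem:ehrling} now gives
  \begin{equation}
    \label{eq:onepatch}
    r^{-4}\norm{p}_D^2\lesssim
    \big(\varepsilon^2+C_\varepsilon^2M^{-1}\big)r^{-2}|\bs{p}|_B^2
    +C_\varepsilon^2\Big(r^{\nu-4}\norm{\bs{p}}_{G\cap B}^2
    +r^{-d}\Big(\int_B\zeta\Big)^2\Big).
  \end{equation}

  \textbf{Step 4.} We sum \cref{eq:onepatch} over $j$ and $i$. A cell
  $K$ lies in a bounded number of balls $B_{ji}$ for each $j$, and only
  for levels with $r_j\ge\sigma_K/(L+1)$. By \cref{eq:rlarge}, only
  levels with $r_j>\ell$ occur. Summing two geometric series gives
  \begin{equation*}
    \sum_{j,i}r_j^{-2}|\bs{p}|_{B_{ji}}^2\lesssim W^2,
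    \qquad
    \sum_{j,i}r_j^{\nu-4}\norm{\bs{p}}_{G\cap B_{ji}}^2
    \lesssim\ell^{\nu-4}\norm{\bs{p}}_G^2=b_h(\bs{p},\bs{p}).
  \end{equation*}
  For the last term in \cref{eq:onepatch}, let $\mathcal{M}\zeta$ be
  the Hardy--Littlewood maximal function, and let
  $B'_{ji}:=\Omega\cap B(x_{ji},r_j/8)$. Then $|B'_{ji}|\simeq r_j^d$,
  and $r_j^{-d}\int_{B_{ji}}\zeta\lesssim\mathcal{M}\zeta$ on
  $B'_{ji}$. For fixed $j$ the sets $B'_{ji}$ are disjoint. On them
  $3r_j/8\le\sigma\le9r_j/8$, so every point lies in at most two of the
  sets $B'_{ji}$ altogether. Since $\mathcal{M}$ is bounded on $L^2$,
  \begin{equation*}
    \sum_{j,i}r_j^{-d}\Big(\int_{B_{ji}}\zeta\Big)^2
    \lesssim\sum_{j,i}\int_{B'_{ji}}(\mathcal{M}\zeta)^2
    \lesssim\norm{\zeta}_\Omega^2\lesssim R_p^2 .
  \end{equation*}
  On $\Omega_j$ we have $\sigma^{-4}\le16r_j^{-4}$, and the region
  $\{\sigma\ge1\}$ is controlled by \cref{eq:global}. Therefore
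  \begin{equation*}
    U^2\lesssim\big(\varepsilon^2+C_\varepsilon^2M^{-1}\big)W^2
    +C_\varepsilon^2R_p^2 .
  \end{equation*}
  We insert \cref{eq:cacc}, and choose first $\varepsilon$ small and
  then $M\ge M_0$ large, so that the term containing $U^2$ on the right
  is absorbed. Both choices are uniform. This gives $U\le CR_p$ with a
  uniform $C$, and \cref{eq:cacc} gives the same bound for $W$.
\end{proof}

\end{document}
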